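# A short proof of Soshnikov's formula for the Janossy kernel of coupled random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soshnikov proved that the Janossy kernel $K_{\mathcal I}(1-K_{\mathcal I})^{-1}$ of a multilevel determinantal ensemble is given by the same formula as the correlation kernel $K$, with every integration restricted to the complement of $\mathcal I$. We give a half-page proof. Each of the two kernels solves a one-step recursion with two boundary conditions, and moving one term turns one recursion into the other.

## 1. The theorem

Let $(X,\mu)$ be a measure space, σ-finite as usual for product measures, and let $n,M\ge1$. Take complex-valued functions

$$f_1,\dots,f_n,\ \phi_1,\dots,\phi_n\in L^2(X),\qquad g_{1,2},\dots,g_{M-1,M}\in L^2(X\times X).$$

In [S2] these functions are assumed bounded and integrable, which implies that they are square integrable. The associated ensemble has $n$ particles on each of $M$ floors, with density proportional to

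$$\det\big[f_i(x^{(1)}_j)\big]\ \prod_{l=1}^{M-1}\det\big[g_{l,l+1}(x^{(l)}_i,x^{(l+1)}_j)\big]\ \det\big[\phi_j(x^{(M)}_i)\big].$$

A *weight* is a tuple $w=(w_1,\dots,w_M)$ of bounded measurable functions on $X$. Write $*_w$ for the convolution in which a variable on floor $l$ is integrated against $w_l\,d\mu$. Put

$$g^w_{l,m}=g_{l,l+1}*_w\cdots*_w g_{m-1,m}\quad(l<m),\qquad g^w_{l,m}=0\quad(l\ge m),$$

$$A^w_{jk}=f_j*_w g_{1,2}*_w\cdots*_w g_{M-1,M}*_w\phi_k .$$

If the $n\times n$ matrix $A^w$ is invertible, define a kernel on $\mathcal X=\{1,\dots,M\}\times X$ by

$$K^w(l,x;m,y)=\sum_{i,j=1}^n(g^w_{l,M}*_w\phi_i)(x)\,\big((A^w)^{-1}\big)_{ij}\,(f_j*_wg^w_{1,m})(y)\;-\;g^w_{l,m}(x,y).\tag{1}$$

Here $g^w_{l,M}*_w\phi_i$ means $\phi_i$ when $l=M$, and $f_j*_wg^w_{1,m}$ means $f_j$ when $m=1$.

Fix measurable sets $I_1,\dots,I_M\subset X$. Let $\mathcal I=\bigcup_l\{l\}\times I_l$, and let $\chi$ be its indicator function. Two weights matter.

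- The weight $w=1$ gives a matrix $A$ and the correlation kernel $K$ of the ensemble [EM, PS, J].
- The weight $w=1-\chi$ gives a matrix $A^c$ and a kernel $L$. All integrations now run over the complements $X\setminus I_l$, but $L$ is defined on all of $\mathcal X\times\mathcal X$.

Let $K_{\mathcal I}$ and $L_{\mathcal I}$ be the operators on $L^2(\mathcal I)$ obtained by restricting these kernels to $\mathcal I\times\mathcal I$. The *Janossy kernel* is, by definition, the kernel of $K_{\mathcal I}(1-K_{\mathcal I})^{-1}$. The name comes from a standard fact that we do not use: its principal minors, multiplied by the probability that $\mathcal I$ contains no particles, are the Janossy densities [DVJ].

**Theorem** (Soshnikov [S2, Theorem 1.1]). *If $A$ and $A^c$ are invertible, then $1-K_{\mathcal I}$ is invertible on $L^2(\mathcal I)$, and*

$$K_{\mathcal I}(1-K_{\mathcal I})^{-1}=L_{\mathcal I}.$$

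## 2. Earlier proofs and what is new

The case $M=1$ is due to Borodin and Soshnikov [BS], and the case $M=2$ follows from [S1]. Soshnikov's proof for general $M$ [S2] checks the identity on an invariant subspace spanned by $2^{M-1}n$ vectors. It then treats a complementary subspace by induction over the floors. It also assumes that a third matrix, $A^w$ with $w=\chi$, is invertible.

The simplest earlier proof I know is Harnad's [H]. It does not need the third matrix, and it allows general weights. Harnad biorthogonalizes for both pairings and writes each of $K$ and $L$ as a finite-rank part minus a triangular part. He then verifies $K\chi L=L-K$ by expanding the left side into four products. Each product is evaluated by its own telescoping sum over the floors, with separate boundary cases, and the four results are combined.

Tracy and Widom [TW] and Harnad and Orlov [HO] gave direct proofs of the related identity $\det(1-K_{\mathcal I})=\det A^c/\det A$ and its weighted versions. These yield principal minors. As noted in [BS, §5], principal minors do not determine the kernel.

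**What is new here is the proof.** We characterize $K^w$ by linear equations in which $w$ appears only once, and the theorem follows by regrouping terms. The product of the two kernels is never expanded, so none of Harnad's four identities is needed. There is also no biorthogonalization and no determinant. The only computation is unrolling one recursion, and no result from the literature is used.

Some ingredients have precedents. The extra floors $0$ and $M+1$ below appear in [J]. For $w=1$ and finite $X$, our recursion is equivalent to the block linear system that Borodin and Rains [BR] invert to prove the Eynard–Mehta theorem. The last step is the classical way to derive a resolvent identity for Green's functions, by treating the perturbation as a source.

## 3. Proof

### Notation

Let $H_1=\dots=H_M=L^2(X)$ and $H_0=H_{M+1}=\mathbb C^n$. Define bounded operators $G_l:H_{l+1}\to H_l$ for $0\le l\le M$ as follows. For $1\le l<M$, let $G_l$ be the integral operator with kernel $g_{l,l+1}$. At the two ends, put

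$$G_0v=\Big(\int f_j\,v\,d\mu\Big)_{j=1}^n,\qquad G_Ma=\sum_{i=1}^n a_i\phi_i .$$

Let $w_l$ act on $H_l$ by multiplication, and set

$$G^w_{l,m}=G_l\,w_{l+1}\,G_{l+1}\cdots w_{m-1}\,G_{m-1}\quad(0\le l<m\le M+1),\qquad G^w_{l,m}=0\quad(l\ge m).$$

In particular $G^w_{l,l+1}=G_l$. Convolution of square-integrable kernels is composition of operators. So the definitions of $A^w$ and of the operator $K^w$ on $\mathcal H=H_1\oplus\dots\oplus H_M=L^2(\mathcal X)$ read

$$A^w=G^w_{0,M+1},\qquad (K^wh)_l=G^w_{l,M+1}(A^w)^{-1}\sum_{m=1}^MG^w_{0,m}h_m-\sum_{m=1}^MG^w_{l,m}h_m.\tag{2}$$

### The argument

Call a pair $(u,v)\in\mathcal H\times\mathcal H$ *linked* if

$$u_M\in\operatorname{ran}G_M,\qquad u_l=G_lv_{l+1}\quad(1\le l<M),\qquad G_0v_1=0 .$$

This notion does not involve any weight.

**Lemma.** *Let $A^w$ be invertible and let $u,h\in\mathcal H$. Then $u=K^wh$ if and only if $(u,\;wu-h)$ is linked.*

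*Proof.* The pair is linked exactly when, for some $a\in H_{M+1}$, the recursion

$$u_M=G_Ma,\qquad u_l=G_l\,(w_{l+1}u_{l+1}-h_{l+1})\quad(l=M-1,\dots,0)\tag{3}$$

produces the components of $u$ and ends with $u_0=0$. Unrolling (3) gives

$$u_l=G^w_{l,M+1}\,a-\sum_{m=1}^MG^w_{l,m}h_m\qquad(0\le l\le M).\tag{4}$$

So $u_0=0$ if and only if $a=(A^w)^{-1}\sum_mG^w_{0,m}h_m$. For this $a$ and $1\le l\le M$, the right side of (4) is $(K^wh)_l$, by (2). ∎

*Proof of the Theorem.* Since

$$(1-\chi)u-h=u-(h+\chi u),$$

the Lemma, applied to the weights $1-\chi$ and $1$, gives

$$u=Lh\iff u=K(h+\chi u)\qquad\text{for all }u,h\in\mathcal H.\tag{5}$$

Taking $u=Lh$ gives $L=K+K\chi L$. Taking $u=Kk$ and $h=k-\chi Kk$, for any $k\in\mathcal H$, gives $K=L-L\chi K$. Multiplying both identities by $\chi$ on the left and on the right, we obtain

$$L_{\mathcal I}-K_{\mathcal I}=K_{\mathcal I}L_{\mathcal I}=L_{\mathcal I}K_{\mathcal I}.$$

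Hence $1+L_{\mathcal I}$ is a two-sided inverse of $1-K_{\mathcal I}$, and

$$K_{\mathcal I}(1-K_{\mathcal I})^{-1}=K_{\mathcal I}(1+L_{\mathcal I})=L_{\mathcal I}.\qquad ∎$$

## 4. Complements

The proof of the Theorem is complete. The same Lemma also gives the following three statements.

### 4.1. General weights

*If $A^w$ and $A^{w'}$ are invertible, then*

$$K^w-K^{w'}=K^{w'}(w'-w)K^w.\tag{6}$$

*Proof.* Let $u=K^wh$. Since $wu-h=w'u-\big(h+(w'-w)u\big)$, the Lemma gives $u=K^{w'}\big(h+(w'-w)u\big)$. ∎

The case $w'=1$ is Harnad's generalization [H, Theorem 2].

The proofs of the Lemma and of (6) use only linearity. With (2) as the definition, both hold for arbitrary vector spaces $H_0,\dots,H_{M+1}$ and arbitrary linear maps $G_l:H_{l+1}\to H_l$ and $w_l:H_l\to H_l$. This covers different measure spaces on different floors, complex measures, and unbounded operators on domains where the compositions are defined.

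### 4.2. The hypothesis on $A^c$ is necessary

*If $A$ is invertible and $A^c$ is not, then $1-K_{\mathcal I}$ is not injective.* The Theorem therefore covers every case in which the Janossy kernel is defined.

*Proof.* Choose $a\ne0$ with $A^ca=0$, and run (3) with $w=1-\chi$ and $h=0$. By (4), $u_0=A^ca=0$, so $(u,\,u-\chi u)$ is linked. The Lemma for the weight $1$ gives $u=K\chi u$. Hence $(1-K_{\mathcal I})\chi u=0$.

If $\chi u$ were zero, the same $a$ and $u$ would satisfy (3) with $w=1$ and $h=0$. Then (4) would give $Aa=u_0=0$, a contradiction. ∎

### 4.3. The identity holds pointwise

An identity of operators fixes kernels only almost everywhere, whereas Janossy densities also involve diagonal values. Our argument gives those as well.

Remove from $X$ the null set of points $x$ for which some $g_{l,l+1}(x,\cdot)$ or $g_{l,l+1}(\cdot,x)$ is not square integrable. By Cauchy–Schwarz, all integrals in (1) then converge absolutely at every point.

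*Under the hypotheses of the Theorem, for all $\xi,\eta\in\mathcal X$, including $\xi=\eta$,*

$$L(\xi,\eta)=K(\xi,\eta)+\int_{\mathcal I}K(\xi,\zeta)\,L(\zeta,\eta)\,d\mu(\zeta).$$

*Proof.* For $1\le l\le M$, take $H_l$ to be the direct sum of two spaces: the everywhere-defined square-integrable functions, and the formal finite linear combinations of symbols $\delta_y$, $y\in X$. Extend the maps by

$$G_0\delta_y=(f_j(y))_{j=1}^n,\qquad G_l\delta_y=g_{l,l+1}(\cdot,y)\quad(1\le l<M),\qquad w_l\delta_y=w_l(y)\delta_y .$$

For $\eta=(m,y)$, write $\delta_\eta$ for $\delta_y$ placed on floor $m$. By Fubini's theorem, the operator (2) acts on functions through the kernel (1) at every point, and it sends $\delta_\eta$ to the function $K^w(\cdot,\eta)$. By §4.1, the identity $L=K+K\chi L$ holds on these spaces. Apply it to $\delta_\eta$ and evaluate at $\xi$. ∎
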